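\documentclass[letterpaper,aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Missing echoes from mushroom billiard hats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle entering the hat of a mushroom billiard leaves after a number of bounces which, for a centered stem and fixed angular momentum, takes at most three values. We ask which numbers occur at all, and answer this for circular and elliptic hats with a centered opening. If the opening lies strictly between the foci, every positive integer occurs. If it covers them, the allowed numbers follow an exact rule in terms of Farey fractions. They have a natural density, which is always less than one and vanishes precisely when marginally unstable periodic orbits are absent. For wide stems the small missing numbers lie between twin primes, and the twin prime constant governs the density of all missing numbers. For shifted stems the bound of three fails. With $k$ openings in arbitrary positions the optimal bound is $3k+2$.
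\end{abstract}

\maketitle

\section{Introduction}
Billiards are among the few Hamiltonian systems whose phase space can be described rigorously, and microwave cavities bring their wave counterparts into the laboratory. The mushrooms of Bunimovich \cite{bunimovich} consist of a circular or elliptic \textit{hat} and a polygonal \textit{stem}. Their regular and chaotic regions are sharply separated, which has made them a standard model of mixed dynamics.

Dietz \textit{et al.} \cite{dietz} treated the hat as a scattering system and counted the bounces off its curved wall between entry and exit. For a semicircle with a centered opening they proved that a fixed angular momentum allows at most three values, in agreement with Slater's theorem on circle rotations \cite{slater}. They called the allowed values \textit{magic numbers}, and found numerically that few integers are magic even when all angular momenta are admitted. The corresponding echoes were later seen in a microwave experiment \cite{dietz2}. For elliptic hats their simulations showed this selectivity when the opening covers the foci, but not when it lies between them. They also stated that their results extend to shifted stems.

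Other work has concentrated on the probability of long stays. Altmann, Motter, and Kantz \cite{altmann} identified marginally unstable periodic orbits (MUPOs) in the hat, and explained that each family produces an arithmetic progression of long recurrence times. Escape statistics were studied further in Refs.~\cite{miyaguchi,georgiou}. Almost every semicircular hat has infinitely many families of MUPOs, but some have none \cite{georgiou,bunimovich2}. For the latter, Dettmann \cite{dettmann} related the escape to the semiconvergents of a continued fraction. To our knowledge the set of all magic numbers has not been determined. Nor was it known whether the selectivity survives when infinitely many progressions overlap.

In this paper we determine that set for every circular or elliptic hat with a centered opening. We prove that it has a density, and that a positive fraction of all integers is missing whenever the opening covers the foci. For wide stems we find this fraction asymptotically. Finally we replace the rule of three by the optimal bound for arbitrary openings. The longer proofs are given in three appendices.

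\section{Definitions and preliminary results}
The hat is the upper half of an ellipse with semimajor axis $R$ and foci at $x=\pm f$, where $0\le f<R$. An opening is an open interval of its underside. Until Sec.~\ref{sec:general} there is a single opening $-r<x<r$, with $0<r<R$. As in Refs.~\cite{altmann,dietz} we reflect the hat in its underside and follow the orbit in the full ellipse. The \textit{bounce number} is the number of reflections at the ellipse between two successive passages through an opening.

We recall the classical separation of variables \cite{chang,dragovic}. Each point lies on two confocal conics $x^2/\tau+y^2/(\tau-f^2)=1$, with parameters $\tau_2\le f^2\le\tau_1$. All chords of an orbit are tangent to one such conic, the caustic $\tau=\sigma$. We ignore the separatrix $\sigma=f^2$. With $\Delta(\tau)=\tau(\tau-f^2)(\tau-\sigma)$, Jacobi's relation states that along the orbit
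\begin{equation}
\frac{|d\tau_1|}{\sqrt{|\Delta(\tau_1)|}}=\frac{|d\tau_2|}{\sqrt{|\Delta(\tau_2)|}}.
\label{jacobi}
\end{equation}
Here $\tau_1$ runs back and forth between $\max(\sigma,f^2)$ and $R^2$, and $\tau_2$ between $0$ and $\min(\sigma,f^2)$. Put $I(u,v)=\int_u^v|\Delta|^{-1/2}d\tau$. The two complete integrals
\begin{equation}
K=I\big(0,\min(\sigma,f^2)\big)=I\big(\max(\sigma,f^2),\infty\big)
\end{equation}
are equal.

We use the differential in Eq.~(\ref{jacobi}) as a clock, in units of $2K$. Every chord then takes the time
\begin{equation}
\lambda=I\big(\max(\sigma,f^2),R^2\big)/K,\qquad 0<\lambda<1.
\end{equation}
Choose the origin of time such that $\tau_2$ is maximal at the integers, with $x>0$ at the even ones. The \textit{phase} $\theta$ of a chord is the time, modulo 2, at which $\tau_1$ is minimal on it. Each bounce replaces $\theta$ by $\theta+\lambda$.

For an elliptic caustic the $x$ axis is crossed at integer times, with $x^2=\tau_1$. For a hyperbolic caustic it is crossed at the time $\theta$, with $x^2=\tau_2$. In both cases the crossing point of a chord is given by
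\begin{equation}
|I(\sigma,x^2)|=2K|\theta-m|,\qquad \mathrm{sgn}\,x=(-1)^m,
\label{crossing}
\end{equation}
where $m$ is the integer nearest to $\theta$. For an elliptic caustic there is a crossing only if $|\theta-m|<\lambda/2$. These formulas also hold for the circle, where $\sqrt\sigma=M$ is the angular momentum and $K=\pi/M$. They then reduce to $\lambda=(2/\pi)\arccos(M/R)$ and $x=M/\cos\pi\theta$, as in Ref.~\cite{dietz}.

For a centered opening the bounce number is therefore the first return time of the rotation by $\lambda$, taken modulo 1, to an interval of length
\begin{equation}
h=\begin{cases}
I(\sigma,r^2)/K, & f^2<\sigma<r^2,\\
I(0,r^2)/K, & r^2<\sigma<f^2.
\end{cases}
\label{hole}
\end{equation}
Elliptic caustics with $\sigma\ge r^2$ never meet the opening, and hyperbolic ones with $\sigma\le r^2$ give a single bounce. A number \textit{occurs} on a caustic if it is the bounce number for an interval of initial phases. It is \textit{magic} if it occurs on some caustic, and \textit{missing} otherwise. Small values of $\sigma$ show that 1 is always magic.

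Suppose that $r>f$. Let $\rho$ be the value of $\lambda$ on the limiting caustic $\sigma=r^2$, and put $Q=1/\rho$. As $r$ runs from $f$ to $R$, $\rho$ takes all values between 1 and 0. We show in Appendix A that $h$ is an increasing concave function of $\lambda$ on $[\rho,1]$, with $h(\rho)=0$ and $h(1)=1$. Moreover,
\begin{equation}
\lambda-\rho\le h<\lambda,\qquad h^2\ge(\lambda^2-\rho^2)/C
\label{bounds}
\end{equation}
for $\rho\le\lambda<1$, with a constant $C$ that stays bounded as $r\to R$. For the circle $C=1$. We set $h(\lambda)=0$ for $\lambda<\rho$.

All fractions below are reduced. We call $a/b\in[0,1]$ \textit{trapped} if
\begin{equation}
h(a/b)<1/b,
\end{equation}
so that a family of periodic orbits with $\lambda=a/b$ avoids the opening. All fractions below $\rho$ are trapped, and $1/1$ is not. A trapped fraction $a/b\ge\rho$ is called \textit{marginal}. The marginal fractions label the MUPOs.

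\section{Magic numbers for fixed caustic}
Every fraction $p/q$ in $(0,1)$ has two Farey \textit{parents} $a/b<c/d$, determined by $a+c=p$, $b+d=q$, and $bc-ad=1$. Conversely, the \textit{children} of $a/b$ are the fractions $p/q$ with $q>b$ and $pb-qa=\pm1$. Write
\begin{equation}
\alpha=b\lambda-a,\qquad\beta=c-d\lambda,
\end{equation}
so that $\alpha-\beta=q\lambda-p$. Let $T(p/q)$ be the region
\begin{equation}
|\alpha-\beta|<h<\alpha+\beta
\label{triangle}
\end{equation}
of the $(\lambda,h)$ plane. It is the open triangle with the vertices $(p/q,0)$, $(a/b,1/b)$, and $(c/d,1/d)$.

\textit{For $0<\lambda,h<1$, a number $q\ge2$ occurs if and only if $(\lambda,h)$ lies in $T(p/q)$ for some $p$.} This is a geometric form of Slater's theorem, and the triangles are built from cells of the Stern--Brocot diagram \cite{hatcher}. We include a proof because we need their exact boundaries.

Take the interval to be $(0,h)$, and assume Eq.~(\ref{triangle}), which implies $\alpha,\beta>0$. Any pair of integers $(j,m)$ equals $u(b,a)+v(d,c)$ with integers $u,v$. If $0<j<q$, exactly one of $u,v$ is positive. Hence $j\lambda-m=u\alpha-v\beta$ is either at least $\alpha$ or at most $-\beta$. Every point $\xi$ with
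\[
\max(0,h-\alpha,\beta-\alpha)<\xi<\min(h,\beta,h+\beta-\alpha)
\]
therefore returns for the first time after $q$ steps. This interval is nonempty by Eq.~(\ref{triangle}).

Conversely, let $\xi+q\lambda-p\in(0,h)$ be the first return for an interval of points $\xi$. A common divisor of $p$ and $q$ would give an earlier return, and $|q\lambda-p|<h$ then forces $0<p<q$. The points $\xi+\alpha$ and $\xi-\beta$ are reached earlier and so lie outside $(0,h)$, while their midpoint lies inside. Thus $|\alpha+\beta|>h$, since equality would fix $\xi$. Finally
\[
q(\alpha+\beta)=2+(b-d)(\alpha-\beta)>-qh,
\]
which leaves only $\alpha+\beta>h$. This proves Eq.~(\ref{triangle}).

\section{Magic numbers for all caustics}
We now let the caustic vary. The magic numbers other than 1 are the denominators of the triangles met by the curve $(\lambda,h)$.

The case $r<f$ is quickly settled: \textit{if the opening lies strictly between the foci, every positive integer is magic.} As $\sigma\to r^2$ we have $h\to1$, while $\lambda$ stays below 1. As $\sigma\to f^2$ the integral $K$ diverges, while $I(0,r^2)$ and $I(R^2,\infty)$ stay bounded, so $(\lambda,h)\to(1,0)$. For each $q\ge2$ the quantity $h-(q\lambda-q+1)$ thus changes from positive to negative. At its first zero the curve is at an interior point of the right side of $T((q-1)/q)$. Just before, it is inside that triangle. For $r=f$ the only magic number is 1. In the rest of this section and in the next we assume $r>f$.

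Our central result is the following list. \textit{A number $q\ge2$ is magic if and only if it is the denominator of a fraction $p/q\in(0,1)$, with parents $a/b<c/d$, such that}

\noindent(a) \textit{$p/q\ge\rho$ and at least one parent is trapped, or}

\noindent(b) \textit{$p/q<\rho<c/d$ and $q\lambda-p<h(\lambda)$ for some $\lambda$ between $\rho$ and $c/d$.}

To prove it, consider the function $g(\lambda,y)=y-h(\lambda)$. The open triangle $T(p/q)$ meets the curve exactly when $g$ takes both signs on its closure. At the vertex belonging to a parent, $g$ is positive exactly when that parent is trapped.

If $p/q>\rho$, then $g<0$ at the bottom vertex, so one trapped parent suffices. If neither parent is trapped, all three vertices lie in the set $\rho\le\lambda\le1$, $y\le h(\lambda)$. This set is convex, so $g\le0$ on the whole triangle. If $p/q=\rho$, the left parent is trapped, and Eq.~(\ref{bounds}) gives $g<0$ on the right side near the bottom vertex. If $p/q<\rho$, the left parent is again trapped. Then $g$ is negative somewhere exactly when it is negative on the lower boundary at some $\lambda>\rho$. This is condition (b), and the proof is complete.

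The list has two ingredients. The first consists of fractions whose parents lie on opposite sides of $\rho$, that is, of semiconvergents of $\rho$. For a semicircle without MUPOs their role was recognized in Ref.~\cite{dettmann}. Every other fraction on the list is a child of a marginal fraction $a/b$. The denominators of these children form the progressions
\begin{equation}
n>b,\qquad an\equiv\pm1\pmod b.
\label{progression}
\end{equation}
If $a/b=\rho$, only the children on its right count, and we keep only the lower sign. With this convention all but finitely many members of each progression are magic, by (a).

Consider the semicircle with $r=R/3$, for which Ref.~\cite{dietz} reports the sequence $1,4,5,9,14,23,37,51$. Here $\rho\approx0.78365$, and the Fibonacci-like part comes from the semiconvergents $3/4$, $4/5$, $7/9$, $11/14$, $18/23$, and $29/37$. The last of these is marginal, because
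\[
\cos\frac{29\pi}{74}<\frac13<\frac{\cos(29\pi/74)}{\cos(\pi/74)},
\]
the outer terms being about $0.33314$ and $0.33344$. Its children $40/51$, $69/88,\dots$ explain the break in the pattern. All large $n\equiv\pm14\pmod{37}$ are magic.

We can now say how selective a hat is. \textit{The magic numbers have a natural density $\delta$. It satisfies $\delta<1$ for every $r>f$, and $\delta=0$ if and only if there is no MUPO.} More precisely, let $\delta_X$ be the density of the union of the finitely many progressions (\ref{progression}) with $b<X$. Then
\begin{equation}
0\le\delta-\delta_X\le 4(2CQ+1)/X.
\label{density}
\end{equation}

For the proof note that, by Eq.~(\ref{bounds}), a marginal fraction obeys $0\le a/b-\rho<CQ/(2b^2)$. Fractions with $X\le b<2X$ are more than $1/(4X^2)$ apart, so
\begin{equation}
\#\{a/b\ \text{marginal}:X\le b<2X\}\le2CQ+1.
\label{dyadic}
\end{equation}
Summing over the blocks $[2^jX,2^{j+1}X)$ gives
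\begin{equation}
\sum_{a/b\ \text{marginal},\ b\ge X}\frac2b\le\frac{4(2CQ+1)}{X}.
\label{tail}
\end{equation}
The progressions belonging to $a/b$ contain at most $2N/b$ integers up to $N$. The denominators of the semiconvergents have density zero. Indeed, there are finitely many for rational $\rho$. For irrational $\rho$, consecutive ones differ by the denominator of a parent, which tends to infinity. Hence both the lower and the upper density of the magic numbers satisfy Eq.~(\ref{density}). Letting $X\to\infty$ shows that they coincide, and that $\delta>0$ exactly when a marginal fraction exists.

To see that $\delta<1$, choose $X$ such that the sum in Eq.~(\ref{tail}) is at most $1/2$. Let $B$ be a common multiple of the marginal denominators below $X$. No multiple of $B$ satisfies Eq.~(\ref{progression}) when $\gcd(b,B)>1$. Each of the other progressions contains a fraction $1/b$ of the multiples of $B$. Therefore $\delta\le1-1/(2B)$.

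Narrow stems are strongly selective. Since $\rho\le a/b\le1-1/b$, we may take $X=1/(1-\rho)$ and $\delta_X=0$ in Eq.~(\ref{density}). For the semicircle $1-\rho=(2/\pi)\arcsin(r/R)$, and so $\delta=O(r/R)$. Nevertheless $\delta$ is positive for almost every $r$, because almost every semicircular hat has MUPOs \cite{georgiou}.

\section{Magic numbers for wide stems}
When the opening approaches the full width of the hat, $Q$ tends to infinity, and the missing numbers take a surprising form. \textit{Let $Q\ge4$. All $n\le Q$ are magic. If $n\le Q(Q-2)$ is missing, then $n-1$ and $n+1$ are both prime. In the range}
\begin{equation}
Q+1<n\le(3Q-1)/2
\label{range}
\end{equation}
\textit{the missing numbers are exactly the midpoints of twin primes.}

For $2\le n\le Q$ the fraction $1/n$ satisfies (a), with the trapped parent $0/1$. It is also marginal itself, because $h<\lambda$. Now let $n>Q$, and suppose that $n\pm1=pb$ with $2\le b\le Q-1$. Then $p/n$ is a child of $1/b$, and $p/n\ge1/(b+1)\ge\rho$, so $n$ is magic. Every composite number up to $(Q-1)^2$ has such a divisor $b$. This proves the first two statements.

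For the third, let $n$ satisfy Eq.~(\ref{range}), with $n\pm1$ prime. We must exclude every numerator $p$. The fraction $1/n$ fails because $1/(n-1)<\rho$, and $2/n$ is not reduced. For $p\ge3$ we have $p/n>\rho$, so we would need a trapped parent $a/b$, with $pb-na=\pm1$. By Eq.~(\ref{bounds}) every trapped fraction obeys
\begin{equation}
b>(a-1)Q.
\label{window}
\end{equation}
Clearly $a\ne0$. If $a=1$, then $pb$ is prime and $b=1$, but $1/1$ is not trapped. If $a=2$, then $2n\ge3b-1>3Q-1$. If $a\ge3$, then $n>b>2Q$. The last two cases contradict Eq.~(\ref{range}).

Given twin primes $n\pm1$ with $n\ge12$, we can choose $r$ such that $Q=n-2$. Hence there are infinitely many twin primes if and only if, for arbitrarily large $Q$, some bounce number up to $Q(Q-2)$ is missing. This is a reformulation and does not decide the conjecture. It recalls the link between escape from a circle and the Riemann hypothesis found in Ref.~\cite{riemann}.

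The density of all missing numbers can be found unconditionally. \textit{For every fixed ellipse, as $r\to R$,}
\begin{equation}
1-\delta\sim\frac{2C_2\,e^{-2\gamma}}{(\ln Q)^2},
\label{twin}
\end{equation}
\textit{where $\gamma$ is Euler's constant and}
\[
C_2=\prod_{\ell>2\ \text{prime}}\left(1-\frac1{(\ell-1)^2}\right)
\]
\textit{is the twin prime constant.} For the semicircle the right-hand side is asymptotic to $8C_2e^{-2\gamma}/\ln^2(1-r/R)$, so the selectivity fades only logarithmically.

The MUPOs $1/b$ act as a sieve for twin primes and produce the main term. The difficulty is to show that all other MUPOs together remove a vanishing fraction of what this sieve leaves. This is done in Appendix B.

\section{Generalizations to other openings}
\label{sec:general}
We finally return to a fixed caustic and allow several openings in arbitrary positions. \textit{A circular or elliptic hat with $k$ openings has at most $3k+2$ bounce numbers on each caustic. For every $k$ this bound is attained in a semicircle. For a semicircle with one opening that contains the center, the optimal bound is four.} The proof is given in Appendix C.

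In particular, the extension of the rule of three to shifted stems stated in Ref.~\cite{dietz} does not hold. For $M=R\cos(7\pi/16)$ the opening
\begin{equation}
-\frac{M}{\cos(\pi/8)}<x<\frac{M}{\cos(3\pi/8)}
\label{four}
\end{equation}
gives the bounce numbers $1,2,3,5$. For $M=R\cos(5\pi/11)$ the opening
\begin{equation}
\frac{M}{\cos(3\pi/22)}<x<\frac{M}{\cos(9\pi/22)}
\label{five}
\end{equation}
gives $2,3,4,5,6$. In both examples all values are reached by particles entering at $x>0$, and hence with the same sign of the angular momentum. They persist under small changes of $M$ and of the opening.

\section{Conclusion}
We have determined all bounce numbers of a circular or elliptic hat with a centered opening. If the opening lies strictly between the foci, nothing is missing. If it covers them, a positive fraction of the integers is missing, however wide the stem is. This proves the dichotomy seen in the simulations of Ref.~\cite{dietz}. On a single caustic, a shifted stem can raise the number of possible values from three to five, but no further.

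We have not determined the density of magic numbers for shifted or multiple openings, nor treated hats that are sectors of other angles. Also, as stressed in Ref.~\cite{dietz}, bounce numbers translate into well separated physical times only for narrow stems. The results on twin primes therefore concern the number of reflections and not the time of flight.

\section*{Appendix A: The hole size as a function of $\lambda$}
Let $f^2<\sigma<r^2$, and put $G_1=I(r^2,R^2)$ and $G_2=I(R^2,\infty)$. With $u=G_2/K$ and $v=G_1/K$ we have
\[
\lambda=1-u,\qquad h=1-u-v.
\]
We prove concavity in (i), by the usual composition argument for Chebyshev systems \cite{karlin}, and Eq.~(\ref{bounds}) in (ii). For the circle the concavity was noted in Ref.~\cite{dettmann}.

\noindent(i) Each of $K,G_2,G_1$ is an integral of $|\tau-\sigma|^{-1/2}$ against a positive measure that does not depend on $\sigma$. The three measures are supported on $[0,f^2]$, $[R^2,\infty)$, and $[r^2,R^2]$, respectively. For $f=0$ the first is a mass $\pi$ at the origin.

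With $z=1/(\tau-\sigma)$, the first two derivatives of $|\tau-\sigma|^{-1/2}$ with respect to $\sigma$ equal this function times $z/2$ and $3z^2/4$. For points taken from the three supports, in the above order, the values of $z$ increase. The Wronskian of two or three such functions is thus a positive multiple of a positive Vandermonde determinant. By multilinearity the Wronskians $W(K,G_2)$, $W(K,G_1)$, and $W(K,G_2,G_1)$ are positive. Hence $u'>0$, $v'>0$, and
\[
\frac{d^2v}{du^2}=\frac{W(K,G_2,G_1)}{K^3u'^3}>0.
\]
So $h$ is increasing and concave in $\lambda$. As $\sigma\to f^2$, $K$ diverges while $G_1$ and $G_2$ stay bounded, and $(\lambda,h)\to(1,1)$.

\noindent(ii) Concavity gives $h\ge\lambda-\rho$, and $v>0$ gives $h<\lambda$. For the last bound fix $f^2<\sigma_0<r_0^2<R^2$, and let $r\ge r_0$. With $w(\tau)=[\tau(\tau-f^2)]^{-1/2}$,
\[
\lambda=\frac{\sqrt{R^2-\sigma}}{K}\int_0^1w\big(\sigma+t(R^2-\sigma)\big)\frac{dt}{\sqrt t}.
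\]
Thus $\lambda^2$ is a smooth function of $\sigma$ on $[\sigma_0,R^2]$, independent of $r$. For $\sigma_0\le\sigma\le r^2$ it follows that $\lambda^2-\rho^2\le C_1(r^2-\sigma)$ with a constant $C_1$. On the same range
\[
h\ge2w(R^2)\sqrt{r^2-\sigma}/K(\sigma_0),
\]
because $w$ and $K$ are decreasing. For $\sigma<\sigma_0$, $h$ exceeds its value at $\sigma_0$, which is bounded below, while $\lambda^2-\rho^2<1$. This gives one constant $C$ for all $r\ge r_0$.

For the circle $\cos(\pi\lambda/2)=\cos(\pi\rho/2)\cos(\pi h/2)$. The function $-\ln\cos(\pi\sqrt t/2)$ is increasing and convex on $[0,1)$ and vanishes at 0, so it is superadditive. Hence $\lambda^2\le\rho^2+h^2$.

\section*{Appendix B: Density of missing numbers}
Here $\ell$ denotes a prime, $\varphi$ is Euler's function, and $\nu(b)$ is the number of distinct prime factors of $b$. We use the following classical facts \cite{tenenbaum}: Mertens' estimates
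\[
\sum_{\ell\le y}\frac1\ell=\ln\ln y+O(1),\qquad
\prod_{\ell\le y}\Big(1-\frac1\ell\Big)\sim\frac{e^{-\gamma}}{\ln y},
\]
the bound $b/\varphi(b)=O(\ln\ln b)$, and Selberg's estimate
\begin{equation}
\sum_{b\le y}z^{\nu(b)}=O\big(y(\ln y)^{z-1}\big)
\label{selberg}
\end{equation}
for fixed $z>0$. We isolate the main term in (i), remove large denominators in (ii), and treat the rest in (iii). The last step adapts the method of Erd\H{o}s for integers with a divisor in a given interval \cite{hall}.

\noindent(i) By Eq.~(\ref{window}), the marginal fractions with $b<Q$ are exactly the fractions $1/b$ with $2\le b<Q$. Up to finitely many integers, their progressions leave uncovered the set $\mathcal A$ of those $n$ with $n\not\equiv\pm1\pmod\ell$ for all $\ell<Q$. Its density is
\[
V=\frac12\prod_{2<\ell<Q}\Big(1-\frac2\ell\Big)\sim\frac{2C_2e^{-2\gamma}}{(\ln Q)^2}.
\]
Let $P$ denote density relative to $\mathcal A$. By Eq.~(\ref{density}) it suffices to show that $P$ of any finite union of progressions with $b\ge Q$ tends to zero, uniformly, as $Q\to\infty$.

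Under $P$ the residues of $n$ modulo powers of distinct primes are independent. A single residue class modulo a large $b$ has probability at most
\begin{equation}
\frac2b\prod_{\ell\mid b,\ \ell>2}\frac{\ell}{\ell-2}=O\Big(\frac{(\ln\ln b)^2}{b}\Big).
\label{class}
\end{equation}

\noindent(ii) Put $L=\ln\ln Q$ and $Y=e^{L/20}$. Apply Eqs.~(\ref{dyadic}) and (\ref{class}) to the blocks starting at $2^jYQ$. The progressions with $b\ge YQ$ then have total probability $O(L^2/Y)$. The case $b=Q$, if present, contributes $O(L^2/Q)$. Both terms tend to zero.

\noindent(iii) The remaining fractions have $2\le a\le Y+1$ and $(a-1)Q<b\le aQ$. Fix $a$ and a sign, and put $m=an\mp1$ and $y=aQ$. We bound the probability that $m$ has a divisor $b$ in $(y/2,y]$.

The events $\ell\mid m$ are independent. Their probabilities $\pi_\ell$ vanish if $\ell\mid a(a^2-1)$, which requires $\ell\le Y+2$. For the other primes, $\pi_\ell=1/(\ell-2)$ if $\ell<Q$, and $\pi_\ell=1/\ell$ if $\ell\ge Q$. Uniformly in $a$ and in $b\le y$, we therefore have
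\[
\sum_{\ell\le y}\pi_\ell=L+O(\ln L),\qquad\sum_{\ell\mid b}\pi_\ell=O(\ln L).
\]
Let $\omega$ count the primes $\ell\le y$ dividing $m$. The mean of $z^\omega$ is $\prod_{\ell\le y}[1+(z-1)\pi_\ell]$. Markov's inequality with $z=3/2$ gives
\[
P(\omega>\tfrac32L)\le e^{[\frac12-\frac32\ln\frac32+o(1)]L}=O(e^{-0.1L}).
\]

Next take $z=3/4$. The indicator of $\omega\le\frac32L$ is at most $(4/3)^{3L/2}z^\omega$. If $b\mid m$, the primes dividing $b$ contribute the factor $z^{\nu(b)}$ to $z^\omega$, and the other primes are independent of this event. Together with Eq.~(\ref{class}) this yields
\[
P(b\mid m,\ \omega\le\tfrac32L)\le\frac{z^{\nu(b)}}{b}\,e^{[\frac32\ln\frac43-\frac14+o(1)]L}.
\]
By Eq.~(\ref{selberg}) the sum of $z^{\nu(b)}/b$ over $y/2<b\le y$ is $O(e^{-L/4})$. Since $\frac32\ln\frac43-\frac12<-0.06$, the probability that $m$ has such a divisor is $O(e^{-0.06L})$.

There are at most $2Y=2e^{0.05L}$ choices of $a$ and the sign, so the total tends to zero. This proves Eq.~(\ref{twin}).

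\section*{Appendix C: Magic numbers for several openings}
Fix a caustic, and let $H$ be the set of phases, modulo 2, of the chords that pass through an opening. By Eq.~(\ref{crossing}), $H=-H$. We may assume that $H$ is not the whole circle. Each opening then contributes at most two open arcs, so $H$ consists of $s\le2k$ arcs. Let $n(\theta)$ be the first return time to $H$, which is finite because $H$ is open.

In (i) we obtain the bound $3s$ by the cutting argument familiar from the $3d$ distance theorem \cite{liang}. In (ii) we nearly halve it by time reversal, counting fixed points as one does for the hyperelliptic involution of a torus. Optimality is shown in (iii) and (iv).

\noindent(i) Call $\theta\in H$ singular if its orbit hits an endpoint of an arc before returning to $H$. Each endpoint accounts for at most one singular point, namely the first point of its backward orbit that lies in $H$. Removing the singular points leaves at most $3s$ arcs, which we call strips. The return time is locally constant at nonsingular points, and hence constant on each strip.

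\noindent(ii) Define $\iota(\theta)=-\theta-n(\theta)\lambda$. The excursion starting at $\iota(\theta)$ is the mirror image of the one starting at $\theta$, traversed backwards. So $\iota$ is an involution that preserves $n$ and permutes the strips.

If $\iota$ maps a strip to itself, it fixes the midpoint $\theta$. Then $\theta+n\lambda/2$ equals 0 or 1 modulo 2. For even $n$ the excursion $\theta,\dots,\theta+(n-1)\lambda$ thus contains 0 or 1, and this point is not in $H$. For odd $n$ it contains $-\lambda/2$ or $1-\lambda/2$. Distinct excursions are disjoint. If $s_0$ of the points 0 and 1 lie in $H$, at most $4-s_0$ strips are therefore mapped to themselves.

The other strips come in pairs with equal return times. The number of distinct values is consequently at most
\begin{equation}
(3s+4-s_0)/2\le3k+2.
\end{equation}
For a semicircle with one opening containing the center we have $s=s_0\le2$, which gives at most four.

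\noindent(iii) In a semicircle every $\lambda\in(0,1)$ is available. Any symmetric union of arcs in the region $|\theta-m|<\lambda/2$ is produced by the openings $x=M/\cos\pi\theta$. For the opening (\ref{four}), rescale the circle of phases to length 16. The step is then 7, and $H=(-3,3)\cup(7,9)$. The points $1/2$, $5/2$, $-5/2$, and $-3/2$ return after 1, 2, 3, and 5 steps, respectively.

\noindent(iv) For $k$ openings put $j_0=0$ and $j_i=j_{i-1}+2i+6$. Choose $1/2=\epsilon_0>\epsilon_1>\dots>\epsilon_k=0$ and an odd number $N\ge2j_{k-1}+11$. Rescale the circle to length $2N$, and take the step $N-1$. The displacement after $j$ steps is $-j$ for even $j$ and $N-j$ for odd $j$. Let $H$ consist of the arcs
\[
(\tfrac32,\tfrac92),\qquad(\tfrac72+j_i-\epsilon_i,\ \tfrac72+j_i+\epsilon_i),\quad1\le i<k,
\]
and their mirror images. All of them lie in $|\theta|<(N-1)/2$, so they come from $k$ openings.

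The points 4, 2, and 3 return after 2, 4, and 6 steps. For $1\le i<k$, the point $-\frac72-j_{i-1}$ returns after $2i+6$ steps, when it reaches $-\frac72-j_i$. This gives $k+2$ distinct even values.

Now start at $-\frac72-j_i\mp t$, with $0\le i<k$ and $\epsilon_{i+1}<t<\epsilon_i$. At even steps the orbit misses the later arcs on the negative side, because their half-widths are less than $t$. At odd steps it is within $t$ of $2\mathbb Z+\frac12$. It therefore misses the small arcs on the positive side, which lie within $\epsilon_1$ of $2\mathbb Z+\frac32$. It first returns at $\frac92-t$ after $N-8-j_i$ steps for the upper sign, and at $\frac52+t$ after $N-6-j_i$ steps for the lower sign. This gives $2k$ distinct odd values, and hence $3k+2$ in all. The case $k=1$, $N=11$ is the opening (\ref{five}).

None of the orbits used in (iii) and (iv) meets an endpoint. Each value thus occurs on an interval of phases and survives small changes of the parameters.

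\end{document}
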